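# Square-free insertions over four or more letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hng and Rathke proved that every square-free word over at least five letters has a square-free extension by one letter. We prove an extension theorem for four letters: every square-free word has a square-free extension obtained by inserting a block of at most eight letters. For alphabets of size at least five we strengthen their theorem: a single letter can be inserted in every window of O(log n) consecutive gaps of a word of length n. The logarithm is optimal, and the construction showing this answers a question of Grytczuk, Kordulewski and Pawlik. We also lower the bound on the number of square-creating insertions from 4.896n + O(1) to 4.6n + O(1).

## 1. Introduction

A *square* of *period* ℓ ≥ 1 is a word XX with |X| = ℓ. A word is *square-free* if none of its factors is a square. A word of length n has *gaps* 0, …, n, where gap g follows the first g letters.

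An *insertion* (g, c) puts the letter c into gap g of a square-free word. It is *blocked* if the result contains a square. The word is *extremal* if all insertions are blocked.

### Previous results

Grytczuk, Kordulewski and Niewiadomski [4] constructed infinitely many ternary extremal words and conjectured that there are none over four letters. Hong and Zhang [7] proved that there are none over k ≥ 17 letters.

The best known result is due to Hng and Rathke [6]: there are none for k ≥ 5. They show that a square-free word of length n has fewer than 4.896n + 12.73 blocked insertions. For k = 5 this guarantees an unblocked insertion among any 0.98n + O(1) gaps. For k = 4 it gives no information.

In the other direction, Grytczuk, Kordulewski and Pawlik [5] constructed five-letter words that cannot be extended at any of their last t *inner* gaps, for arbitrarily large t. They asked [5, Question 1] whether there is a constant t such that every four-letter square-free word can be extended at one of its last t gaps.

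### New results

**Theorem 1.** Let W be a square-free word of length n ≥ 1 over a four-letter alphabet. Then a nonempty word of length at most 8 can be inserted into a gap of W so that the result is square-free. There are at least n such pairs (gap, inserted word).

**Theorem 2.** There is an absolute constant C such that the following hold for every square-free word of length n ≥ 2, over any alphabet.

1. At most 4.6n + 13 insertions are blocked.
2. At any t consecutive gaps, at most 4.6t + C log n insertions are blocked.

In particular, over k ≥ 5 letters, every window of at least 3C log n consecutive gaps admits an unblocked insertion.

**Theorem 3.** For all k ≥ 4 and t ≥ 1 there is a square-free word over k letters, of length 2^{O(kt)}, in which every insertion at each of the last t gaps is blocked.

Thus, for fixed k ≥ 5, the largest number of consecutive completely blocked gaps in a square-free word of length at most n is Θ(log n). The case k = 4 of Theorem 3 answers the question from [5] in the negative.

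We do **not** settle the conjecture for single-letter insertions over four letters. It asserts that 8 can be replaced by 1 in the first assertion of Theorem 1.

Theorems 1 and 3 use no computer search. Theorem 2 uses two computer-verified inequalities from [6], stated in Section 5.

### Sources of ideas

Overlap arguments like Lemma 4 underlie [6, 7]. Our packing argument is in the spirit of the geometric counts of maximal gapped repeats in [1, 3]. Approximate squares are counted through gapped repeats in [8]. The proof of Theorem 3 adapts the Zimin-word constructions of [5].

## 2. Packing repeats

In Sections 2 and 3, S = s₁…s_N is a square-free word over an arbitrary alphabet.

Fix p ≥ 1 and consider the pairs of gaps (x, x+p) with 0 ≤ x ≤ N−p. Join (x−1, x−1+p) to (x, x+p) whenever s_x = s_{x+p}. A connected component is a *repeat* of *period* p.

A repeat consists of the pairs with i ≤ x < i+ρ, for some i and some ρ ≥ 1. We call ρ its *size* and the real interval I = [i, i+ρ) its *base*. Its first and last pairs are its *left end* and *right end*. We count these as two ends even when ρ = 1.

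A repeat records a factor of length ρ−1 that recurs at distance p. Since S is square-free, ρ ≤ p.

**Lemma 4.** Let two distinct repeats have periods p ≤ q and bases I, I′, and put δ = q−p. Then

$$|I\cap I'|\le\delta,\qquad |(I+p)\cap(I'+q)|\le\delta .$$

*Proof.* If δ = 0, the bases are disjoint. Let δ ≥ 1. If either intersection has length greater than δ, it contains integers x, …, x+δ. Put u = s_{x+1}…s_{x+δ}. In the first case u also begins at positions x+p+1 and x+q+1. In the second case it also begins at x−q+1 and x−p+1. Either way S contains uu. ∎

Call a factor VzV a *near-square* if V is a nonempty word and z is a letter.

**Lemma 5.** S has at most N occurrences of near-squares.

*Proof.* An occurrence with |V| = p−1 and with z at position m gives a repeat of period and size p, with I+p = [m, m+p). Call m its centre.

Take two distinct occurrences with periods L ≤ p ≤ q < 2L and centres m, m′. Reversing S if necessary, assume that Δ = m−m′ ≥ 0. If Δ < L, then

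$$|[m,m+p)\cap[m',m'+q)|=\min(p,\,q-\Delta)>q-p,$$

contrary to Lemma 4.

So the centres of the occurrences with period in [L, 2L) are at least L apart. They lie in [L, N], so there are at most N/L of them. Now sum over L = 2, 4, 8, …. ∎

The *tile* of a repeat with period p, size ρ and base I is

$$\Big\{(x,y)\in\mathbb R^2:\ x\in I,\ \ x+y\in I+p,\ \ |y-p|<\min\big(\tfrac\rho3,\ \tfrac y3,\ \rho-\tfrac y3\big)\Big\}.$$

**Lemma 6.** Distinct repeats have disjoint tiles.

*Proof.* Let the periods be p and q = p+δ, with δ ≥ 0. Let the bases be I = [i, i+ρ) and I′ = [i′, i′+ρ′). Suppose that (x, y) lies in both tiles. Since δ ≤ |y−p| + |y−q|, we have

$$\delta<\rho,\qquad \delta<\rho',\qquad 3\delta<\rho+\rho'. \tag{1}$$

Both intersections in Lemma 4 are nonempty. Put e = i+ρ−i′ and f = i′+ρ′−i. Computing the lengths of these intersections gives

$$0<\min(\rho,\rho',e,f)\le\delta,\qquad 0<\min(\rho,\rho',e-\delta,f+\delta)\le\delta .$$

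The second lower bound gives e > δ, so the first upper bound and (1) give f ≤ δ. The first lower bound gives f+δ > δ, so the second upper bound and (1) give e ≤ 2δ. Hence ρ+ρ′ = e+f ≤ 3δ, contradicting (1). ∎

We measure area by dx dy/y². A nonempty section of a tile at height y has length ρ−|y−p|. The area of a tile is therefore a nondecreasing function μ(θ) of θ = ρ/p alone. For 1/3 ≤ θ ≤ 1, put

$$h_+=\min\big(\tfrac\theta3,\tfrac{3\theta-1}4\big),\qquad h_-=\min\big(\tfrac\theta3,\tfrac14,\tfrac{3\theta-1}2\big).$$

Then

$$\mu(\theta)=\int_{1-h_-}^{1+h_+}\frac{\theta-|y-1|}{y^2}\,dy
=\frac{(1+\theta)h_+}{1+h_+}-\frac{(1-\theta)h_-}{1-h_-}-\ln\big((1+h_+)(1-h_-)\big).$$

This formula gives the following values, rounded down.

| θ | 0.375 | 0.4 | 0.45 | 0.5 | 0.55 | 0.6 | 0.625 | 0.96 |
|---|---|---|---|---|---|---|---|---|
| μ(θ) ≥ | 0.033 | 0.056 | 0.098 | 0.131 | 0.167 | 0.207 | 0.225 | 0.471 |

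Consequently

$$\mu(\theta)+\mu(\theta')\ge\tfrac29\ \text{ if }\theta+\theta'\ge1,\qquad\qquad \mu(\theta)\ge\tfrac49\ \text{ if }\theta\ge\tfrac{24}{25}. \tag{2}$$

To check the first inequality, assume θ ≥ θ′. According as θ lies in [0.5, 0.55], [0.55, 0.6], [0.6, 0.625] or [0.625, 1], the sum is at least 0.229, 0.223, 0.240 or 0.225.

The tiles of repeats of period at least L lie in [0, N) × (3L/4, ∞). By Lemma 6,

$$\sum_{\text{repeats with }p\ge L}\mu(\rho/p)\le\frac{4N}{3L}. \tag{3}$$

## 3. Links

Let g be a gap and j a position such that s_j differs from each letter adjacent to g. Let ℓ−1 ≥ 1 be the number of letters between position j and gap g.

The pair of gaps {j−1, g} is then the right end of a repeat, and {j, g} is the left end of a repeat. These two repeats have periods ℓ and ℓ−1, in some order. Let their sizes be ρ and ρ′.

We call (g, j) a *link of period* ℓ if ρ+ρ′ ≥ ℓ, and a *strong link* if ρ+ρ′ ≥ ℓ+1. A link *uses* the two ends just described.

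A right end (x, x+p) can be used only by (g, j) = (x+p, x+1) and by (g, j) = (x, x+p+1). By symmetry, every end is used by at most two links.

**Lemma 7.**

1. S has at most 6.04N links of period at least 3.
2. For every integer L ≥ 25, S has at most 12N/L strong links of period greater than L.

*Proof.* By (2), the two tiles associated with a link have total area at least 2/9.

(1) Each repeat is associated with at most four links. By (3) with L = 12, the number of links of period greater than 12 is at most 4 · (N/9) · (9/2) = 2N.

Now fix ℓ and consider the links (g, j) of period ℓ with j < g. Let ρ and ρ′ be the sizes of the repeats of periods ℓ and ℓ−1, respectively. The second coordinates of the pairs in these two repeats form the set

$$J_g=\{g-\rho+1,\dots,g+\rho'-1\}\subseteq\{1,\dots,N\},$$

which has at least ℓ−1 elements.

We claim that these sets are pairwise disjoint. Let g < g′. Distinct repeats of the same period are disjoint, so max J_g < g′ and min J_{g′} > g. A common element h would therefore satisfy g < h < g′. The repeat of period ℓ−1 at g then gives s_h = s_{h−ℓ+1}. The repeat of period ℓ at g′ gives s_{h+1} = s_{h+1−ℓ}. So s_h = s_{h+1}, which is impossible.

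Hence there are at most N/(ℓ−1) such links. By reversal, the same bound holds for j > g. The total is at most

$$2N+2N\sum_{\ell=3}^{12}\frac1{\ell-1}\le 6.04N .$$

(2) First we show that if an end of a repeat of period p and size ρ is used by two strong links, then ρ ≥ p−1.

By symmetry, let it be the right end (x, x+p). The two links have periods p and p+1. The other repeat of the first link has period p−1, size at least p+1−ρ, and base starting at x+1. The other repeat of the second has period p+1, size at least p+2−ρ, and base starting at x. These two bases overlap in length at least p+1−ρ. Lemma 4 gives p+1−ρ ≤ 2, as claimed.

Now take each repeat of period at least L and give half the area of its tile to each of its ends. Each end shares its portion equally among the strong links of period greater than L that use it.

If such a link shares an end, the corresponding repeat has ρ/p ≥ 24/25. By (2), the link receives at least (4/9)/4 = 1/9. If it shares neither end, it receives at least (2/9)/2 = 1/9. By (3), there are at most 9 · 4N/(3L) = 12N/L such links. ∎

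## 4. Four letters: proof of Theorem 1

Let W = w₁…w_n be square-free over a four-letter alphabet 𝔸. We replace one occurrence of a letter a by aZa, where Z is a square-free word not containing a. This inserts the block Za.

### The candidates

The following eighteen words are square-free, begin with 01, and have lengths between 5 and 7.

| Last two letters | Words |
|---|---|
| 01 | 01201, 010201, 012101 |
| 02 | 01202, 012102, 0120102 |
| 10 | 01210, 010210, 012010 |
| 12 | 010212, 0102012, 0120212 |
| 20 | 01020, 0102120, 0121020 |
| 21 | 01021, 012021, 0121021 |

For a ∈ 𝔸, let 𝒵_a consist of their images under the six bijections {0,1,2} → 𝔸∖{a}. Call the first two letters of a word its *row* and the last two its *column*. There are six rows and six columns, and 𝒵_a has exactly three words with any given row and column.

A *candidate* is a pair (i, Z) with 1 ≤ i ≤ n and Z ∈ 𝒵_a, where a = w_i. Write W = AaB with |A| = i−1. The candidate *fails* if AaZaB contains a square. We show that at least n candidates do not fail.

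For each letter a, write W = B₀aB₁a…aB_m, where the B_j do not contain a. Regard the *pieces* B₁, …, B_{m−1} as letters, with equal pieces being the same letter. They form a word S_a, which is empty if m ≤ 1.

The word S_a is square-free, because a square of pieces gives a square in W. If a occurs in W, the gaps of S_a correspond to its occurrences. Also Σ_a |S_a| ≤ n.

### How a candidate can fail

**Lemma 8.** A failing candidate (i, Z) satisfies at least one of the following.

- **(L)** Aa has a suffix VYV, where V is nonempty and Y is a nonempty prefix of Z.
- **(R)** aB has a prefix VYV, where V is nonempty and Y is a nonempty suffix of Z.
- **(M)** Z = Z′Z″, where Z′ is a prefix of B and Z″ is a suffix of A. Either part may be empty.
- **(I)** S_a has a link (g, j), where g corresponds to position i and B_j = Z.

*Proof.* Let XX be a square in AaZaB.

Suppose that it does not contain the second displayed a. Since Aa, Z and B are square-free, it contains the first displayed a and ends inside Z. Both halves contain the letter a, so this last occurrence of a lies in the second half. Thus X = VY, where V ends at this a and Y is a nonempty prefix of Z. This gives (L). Symmetrically, a square not containing the first displayed a gives (R).

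Suppose that the two displayed letters a lie in different halves. Then Z = Z′Z″, where X ends with aZ′ and begins with Z″a. If X contains exactly one a, then X = Z″aZ′ and (M) holds. Otherwise X = Z″aDaZ′ for some word D. Then A ends with aD and B begins with Da, so W contains aDaD, a contradiction.

Finally, suppose that both lie in the same half. By symmetry, let it be the second half. The pieces between consecutive letters a of X form a sequence PZQ, in which Z is the inserted piece. Hence S_a contains

$$P\,Z\,Q\,z\,P\,Q$$

for some single piece z, and the gap g lies between the last P and the last Q.

Let j be the position of the displayed Z. If Z equals a piece adjacent to g, then (M) holds. Otherwise the construction of Section 3 applies to (g, j), with ℓ = |P|+|Q|+2. The two repeats have sizes at least |P|+1 and |Q|+1. So (g, j) is a link, and (I) holds. ∎

### Excluding (L) and (R)

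Fix i, and put a = w_i. Let σ_i be the number of near-squares of W ending at position i. Let τ_i be the number of near-squares of S_a ending at the gap corresponding to i. Put u_i = 1+σ_i+τ_i. Applying Lemma 5 to W and to each S_a gives

$$\sum_i u_i\le3n .$$

We claim that the words Z satisfying (L) at i lie in at most u_i rows.

Consider a suffix VYV as in (L), and let q ≥ 1 be the number of letters a in V. Then S_a has a factor V′zV′ ending at the gap corresponding to i, where |V′| = q−1 and Y is a prefix of the piece z. So there are at most 1+τ_i possible values of q, and q determines z.

Fix q. If every corresponding Y has length at least two, all the excluded words begin with the first two letters of z and lie in one row. Otherwise they begin with the first letter of z and lie in two rows. In the latter case some VYV is a near-square of W ending at i, and different values of q give different near-squares. So the latter case occurs for at most σ_i values of q. This proves the claim.

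By reversal, the words satisfying (R) at i lie in at most v_i columns, where v_i ≥ 1 and Σ v_i ≤ 3n.

Write x₊ = max(x, 0). For integers u, v ≥ 1,

$$(6-u)_+(6-v)_+\ge5(7-u-v).$$

Indeed, if u, v ≤ 6 the difference is (u−1)(v−1), and otherwise the right side is negative. Therefore the number of candidates satisfying neither (L) nor (R) is at least

$$\sum_i3(6-u_i)_+(6-v_i)_+\ \ge\ 15\sum_i(7-u_i-v_i)\ \ge\ 15n. \tag{4}$$

### Counting (M) and (I)

We divide these candidates into three classes.

**Class 1: (M) holds with |Z′| ≥ 2 and |Z″| ≥ 2.** Here i determines both the row and the column of Z. There are at most 3n such candidates.

**Class 2: (I) holds with a link of period at least 3.** The letter a and the link determine the candidate. By Lemma 7(1), there are at most 6.04n such candidates.

**Class 3: (M) holds with min(|Z′|, |Z″|) ≤ 1, or (I) holds with a link of period 2.** Let b_i⁺ be the length of the longest prefix of B avoiding a. Let b_i⁻ be the length of the longest suffix of A avoiding a.

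If (M) holds with |Z″| ≤ 1, then Z is determined by i and the pair

$$(|Z'|,|Z''|)\in\{(4,1),(5,0),(5,1),(6,0),(6,1),(7,0)\},$$

and |Z′| ≤ b_i⁺. The case |Z′| ≤ 1 is symmetric.

Each position j of S_a belongs to at most two links of period 2. These give candidates only if |B_j| ≥ 5. Charge at most one of them to each of the two occurrences of a bordering B_j.

It follows that Class 3 has at most Σ_i (f(b_i⁺) + f(b_i⁻)) members, where f is given by the following table.

| b | ≤ 3 | 4 | 5 | 6 | ≥ 7 |
|---|---|---|---|---|---|
| f(b) | 0 | 1 | 4 | 6 | 7 |

In all cases f(b) ≤ (6/5)(b−1)₊.

The sum Σ b_i⁺ counts the pairs (a, h) such that w_h ≠ a and a occurs before position h. It is therefore at most 3(n−1). Since b_i⁺ ≥ 1 for i < n, we get Σ (b_i⁺−1)₊ ≤ 2n. The same holds for b_i⁻. So Class 3 has at most 4.8n members.

By Lemma 8 and (4), at least

$$(15-3-6.04-4.8)\,n=1.16\,n$$

candidates do not fail. Each inserts a word Za of length at most 8 at gap i. This proves Theorem 1. ∎

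## 5. Single letters: proof of Theorem 2

Define the *period* of a blocked insertion as the least period of a square that it creates. We use the following result.

**Proposition 9** (Hng and Rathke [6, Lemma 2.5]). In a square-free word of length n, at most (20n+140)/11 blocked insertions have period in [2, 12], and at most 3n/10 have period in [13, 25].

Their lemma gives these bounds for "minimal square-completing quadruples". Every blocked insertion gives at least one such quadruple with the same gap, letter and period.

**Lemma 10.** For every integer L ≥ 25, a square-free word of length n has at most 12n/L blocked insertions of period greater than L.

*Proof.* Let (g, c) have period ℓ > L. Then c differs from the letters adjacent to g. Take a resulting square of period ℓ. It contains the inserted letter.

If that letter lies in the second half, the original word contains VcUVU, where |U|+|V| = ℓ−1 and g lies between the last V and the last U. Let j be the position of the displayed c. The two repeats associated with (g, j) have sizes at least |V|+1 and |U|+1. So (g, j) is a strong link of period ℓ. The case of the first half is symmetric.

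The link determines the insertion, so Lemma 7(2) applies. ∎

*Proof of Theorem 2.* Exactly 2n insertions have period 1. By Proposition 9 and Lemma 10 with L = 25, the number of blocked insertions is at most

$$\Big(2+\frac{20}{11}+\frac3{10}+\frac{12}{25}\Big)n+\frac{140}{11}\le4.6n+13 .$$

This proves (1), in fact for every n ≥ 0.

For (2), let W be the word, and let F be the factor of length t−1 whose gaps are the given ones. At most 4.6t+13 of the insertions are blocked within F. For each remaining blocked insertion, a shortest resulting square contains one of the at most two letters of W adjacent to F.

It therefore suffices to fix a position e of W and show that O(log n) insertions have a shortest square containing position e.

If the period is at most 25, the gap is within distance 50 of e. The inserted letter is determined by the gap, the period, and the half of the square in which it lies. So there are O(1) such insertions.

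If the period lies in (L, 2L] with L ≥ 25, the letters of W in the square lie within distance less than 4L of e. Apply Lemma 10 to the factor formed by these positions, which has length less than 8L. It gives at most 96 such insertions.

Summing over L = 25 · 2^r ≤ n proves (2). For the last assertion, note that t gaps carry at least 5t insertions, and 5t > 4.6t + C log n when t ≥ 3C log n. ∎

The *nonchalant words* N₀, N₁, … of [4] start from the empty word. Each step inserts the least admissible letter at the rightmost gap that has an unblocked insertion. Hng and Rathke [6] proved that they converge for k ≥ 5. Their proof shows that N_n agrees with the limit in its first n/49 − O(1) letters.

**Corollary 11.** Over k ≥ 5 letters, N_n agrees with the limit word in its first n − O(log n) letters.

*Proof.* By Theorem 2, the step from N_m to N_{m+1} preserves the first m − 3C log m − 1 letters. This quantity is increasing for large m. ∎

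## 6. The logarithm is necessary: proof of Theorem 3

Let the alphabet contain 0, 1, 2 and #. Call a word over {0,1,2} *ternary*. We use Thue's theorem that there is an infinite square-free ternary word (see [2]).

Fix t ≥ 2 and a square-free ternary word T of length t. Write T_g for its prefix of length g. We construct a square-free word ending in T in which all insertions at gaps 2, …, t of this final T are blocked. These are its last t−1 gaps, so replacing t by t+1 gives the theorem.

### Construction

List as (g₁, c₁), …, (g_M, c_M) the unblocked insertions into T at gaps 2, …, t. Then 1 ≤ M ≤ kt. Put

$$x_j=\begin{cases}T_{g_j}c_j&\text{if }c_j\ne\#,\\ T_{g_j}&\text{if }c_j=\#.\end{cases}$$

In the first case x_j is not a prefix of T, because an unblocked insertion cannot duplicate the next letter. So the words x_j are distinct. They are square-free, avoid #, and have lengths between 2 and t+1.

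Let r₀ = r′₀ be a single ternary letter different from the first letter of T. For j = 1, …, M, choose a square-free ternary word e_j r_j, where e_j is a letter, such that:

- **(a)** |r_j| is j(t+4) or j(t+4)+1;
- **(b)** r_j and T begin with different letters;
- **(c)** the last letter of r_j differs from the last letter of r_{j−1} and, if j ≥ 2, from c_{j−1}.

To make this choice, take e_j r_j to be a prefix of an infinite square-free ternary word. For one of the two lengths in (a), the first and last letters of r_j differ. A permutation of the three letters then gives (b) and (c).

Put r′_j = r_j if c_j ≠ #, and r′_j = e_j r_j if c_j = #. Define sequences of pieces by

$$Q_0=(r_0),\qquad Q_j=(r'_j,\ Q_{j-1},\ x_j,\ r_j,\ Q_{j-1}).$$

Apart from the stated equalities r′_j = r_j, differently named pieces in these sequences are different words. The piece x_j occurs once in Q_j, and r_j and r′_j do not occur in Q_{j−1}. By induction, each Q_j is square-free as a sequence of pieces.

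Let W be obtained by writing out the pieces of Q_M, followed by the piece T, with a # before every piece. There are at most 2^{M+2} pieces, each of length at most M(t+4)+2. So |W| = 2^{O(kt)}.

### The insertions are blocked

An insertion at gaps 2, …, t that is not on the list is already blocked within T.

Consider (g_j, c_j). The sequence Q_M ends with Q_j. Let E be the word formed from r_j, the pieces of Q_{j−1}, and T_{g_j}, separated by letters #. The prefix of W ending at the insertion gap has the suffix

$$(\#E)\,c_j\,(\#E)\quad\text{if }c_j\ne\#,\qquad\qquad E\,\#\,E\quad\text{if }c_j=\#.$$

In both cases inserting c_j completes a square.

### W is square-free

Suppose that W contains a square. The pieces are square-free, so the square contains #. Cut it at the letters #. This shows that Q_M has a factor VzV, where V is a possibly empty sequence of pieces and z is a single piece, such that z = αβ and:

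- α is a prefix of the piece of W following VzV;
- β is a suffix of the piece preceding VzV, and is empty if there is no such piece.

**Case 1: V is empty.**

If z = r₀, the next piece begins with the first letter of T, and the previous piece is r₁ or r′₁. By the choice of r₀ and by (c), both α and β are empty, a contradiction.

If z = x_j, the next piece is r_j and the previous piece is r₀. By (b), α is empty. So |z| ≤ 1, a contradiction.

If z is r_j or r′_j with j ≥ 1, the next piece is r′_{j−1}. The previous piece, if any, is x_j, r_{j+1} or r′_{j+1}. In the last two cases β is empty by (c), so in all cases |β| ≤ t+1. Hence

$$|z|\le (j-1)(t+4)+2+(t+1)<j(t+4),$$

contrary to (a).

**Case 2: V is nonempty.**

In Q_M, each piece other than r₀ is always followed by the same piece. Since Q_M does not contain VzVz, the sequence V ends with r₀. Therefore z = x_j for some j, and V begins with r_j.

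The first V is not preceded by x_j, since Q_M does not contain zVzV. So its first piece is the first piece of a copy of Q_j. This forces r′_j = r_j, and hence c_j ≠ #. The preceding piece, if any, is r_{j+1} or r′_{j+1}. By (c) it does not end with c_j, so β is empty.

Thus x_j is a prefix of the piece following the second V. That piece is T or some x_i. But x_j is not a prefix of T, whereas every proper prefix of every x_i is. So that piece is x_j itself, and Q_M contains VzVz, a contradiction.

This proves Theorem 3. ∎

## References

1. M. Crochemore, R. Kolpakov and G. Kucherov, *Optimal searching of gapped repeats in a word*, arXiv:1509.01221.
2. J. Berstel, *Axel Thue's papers on repetitions in words: a translation*, Publications du LaCIM 20, 1995.
3. P. Gawrychowski, T. I, S. Inenaga, D. Köppl and F. Manea, *Efficiently finding all maximal α-gapped repeats*, STACS 2016, 39:1–39:14.
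4. J. Grytczuk, H. Kordulewski and A. Niewiadomski, *Extremal square-free words*, Electron. J. Combin. 27(1) (2020), P1.48.
5. J. Grytczuk, H. Kordulewski and B. Pawlik, *Square-free extensions of words*, arXiv:2104.04841.
6. E. K. Hng and S. Rathke, *No extremal square-free words over alphabets of size at least 5*, arXiv:2608.10591.
7. L. Hong and S. Zhang, *No extremal square-free words over large alphabets*, Combinatorial Theory 2(1) (2022), #17.
8. Y. Nakashima, J. Radoszewski and T. Waleń, *Fast computation of k-runs, parameterized squares, and other generalised squares*, arXiv:2509.02179.
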